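# Optimal acceleration in finite games: coarse correlated equilibria at rate $N/T^{3/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a game with $N$ players and at most $K$ actions each, the players repeatedly choose mixed strategies and observe their payoff vectors. Among rates of convergence to coarse correlated equilibrium that are polylogarithmic in $K$, the best known after $T$ rounds is $O(\sqrt N\log K/T)$. We give a deterministic polynomial-time method with rate $O(N(\log K/T)^{3/2}\log^3T)$ in every finite game. The players share only aggregate scalars. The exponent $3/2$ was previously attained only in two-player zero-sum games, where it is optimal.

We also prove that no method improves on the adversarial rate $\sqrt{\log K/T}$ until roughly $N\log K$ rounds have passed. Consequently, the factor $N$ in our rate cannot be replaced by a smaller power. It also follows that the recent $O(\sqrt N\log K)$ bounds on individual regret in self-play are optimal up to a factor $O(\sqrt{\log(N\log K)})$.

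## 1. Introduction

Lotidis, Giannou, Mertikopoulos and Bambos [12] asked whether learning in finite games admits the gains that Nesterov's method brings to convex optimization. They obtained a local answer: regularized learning with momentum converges superlinearly when started near a strict Nash equilibrium.

Nesterov's guarantee is global, holds on every instance, is dimension-free, and matches a lower bound. This paper gives a result of that kind for all finite games. Since finding a Nash equilibrium is PPAD-hard, the target is the usual one for learning in general games: coarse correlated equilibrium (CCE).

### 1.1 Model

There are $N\ge2$ players. Player $i$ has $K_i\le K$ actions, where $K\ge2$, and a payoff function $u_i$ with values in $[0,1]$. We identify a mixed profile $x$ with its product distribution and write
$$r_{ia}(x)=u_i(a,x_{-i})-u_i(x),\qquad \operatorname{gap}(\mu)=\max_{i,a}\ \mathbb E_{\alpha\sim\mu}\big[u_i(a,\alpha_{-i})-u_i(\alpha)\big].$$
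A distribution $\mu$ on pure profiles is an $\varepsilon$-CCE if $\operatorname{gap}(\mu)\le\varepsilon$.

A *$T$-round method* initially knows only the action sets. In each round it plays a mixed profile $x$ and observes the exact payoff vectors $(u_i(a,x_{-i}))_a$ of all players. After $T$ rounds it outputs a distribution $\mu$. This is the full-information feedback of [12].

No-regret dynamics are the special case in which each player uses only her own observations and $\mu$ is the uniform average of play. The largest individual regret then equals $T\cdot\operatorname{gap}(\mu)$.

### 1.2 Previous results

**General games.** Exponential weights gives gap $O(\sqrt{\log K/T})$ [6]. Syrgkanis, Agarwal, Luo and Schapire [20] improved the dependence on $T$ to $T^{-3/4}$, and Daskalakis, Fishelson and Golowich [4] to $\log^4T/T$.

In 2026, Liu, Farina and Ozdaglar [11] and Abbadi, Laraki and Mertikopoulos [1] obtained regret independent of $T$. The best bound is $O(\sqrt N\log K)$, due to Soleymani and Piliouras [17]. Ha and Luo [7] matched it and left its optimality open. It gives gap $O(\sqrt N\log K/T)$. Ellipsoid methods [15] converge geometrically, but their number of rounds is polynomial in $K$.

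**Two-player zero-sum games.** Karmarkar, O'Carroll and Sidford [9] gave a centralized algorithm that reaches duality gap $\varepsilon$ in $\tilde O(\varepsilon^{-2/3})$ rounds. Kornowski and Shamir [10] proved that deterministic algorithms need $\tilde\Omega(\varepsilon^{-2/3})$ rounds on games with $\mathrm{poly}(1/\varepsilon)$ actions. Wu and Fang [22] extend this to randomized algorithms. Regret lower bounds for two-player games appear in [3, 21].

To our knowledge, no rate faster than $1/T$ with polylogarithmic dependence on $K$ was known for general-sum games, even with two players. Nor was there a lower bound, valid for all dynamics, that grows polynomially with $N$.

### 1.3 Results

**Theorem 1 (acceleration).** For every $T\ge2$ there is a deterministic $T$-round method that, in every game, outputs a weighted average $\mu$ of the profiles it played with
$$\operatorname{gap}(\mu)\le C\,N\Big(\frac{\log K}{T}\Big)^{3/2}\log^3T,$$
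where $C$ is an absolute constant. The method uses $\mathrm{poly}(N,K,T)$ real arithmetic operations, counting exponentials and square roots.

Thus $\tilde O((N/\varepsilon)^{2/3}\log K)$ rounds suffice to find an $\varepsilon$-CCE.

**Theorem 2 (no early acceleration).** Let $d=\lfloor\log_2K\rfloor$, $\theta=\ln(Nd)$ and $c=10^{-6}$. Suppose that $\theta\le cN$ and $1\le T\le cNd/\theta$. For every randomized $T$-round method there is a game in which, with probability at least $9/10$,
$$\operatorname{gap}(\mu)\ge\tfrac1{60}\min\big\{1,\sqrt{d/T}\big\}.$$

The condition $\theta\le cN$ asks only that $N$ exceed an absolute constant and that $K$ be at most doubly exponential in a small multiple of $N$.

**Corollary 3 (minimax regret in self-play).** Suppose $\theta\le cN$. For any learning dynamics, even centralized and randomized, there are a game and a time at which, with probability at least $9/10$, some player has regret
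$$\Omega\Big(\frac{\sqrt N\,\log K}{\sqrt{\log(N\log K)}}\Big).$$

*Proof.* Apply Theorem 2 to the uniform average of play at time $T=\lfloor cNd/\theta\rfloor\ge d$. Some player has regret at least $\sqrt{dT}/60$. ∎

**Corollary 4 (all attainable exponents).** Let $b\ge1/2$. Deterministic methods can guarantee gap at most $N^aT^{-b}\,\mathrm{polylog}(NKT)$ for all $N,K,T$ if and only if
$$b\le\tfrac32\quad\text{and}\quad a\ge b-\tfrac12 .$$

*Proof.* For sufficiency, use the better of exponential weights and Theorem 1. For $1/2\le b\le3/2$ we have $\min\{T^{-1/2},NT^{-3/2}\}\le N^{b-1/2}T^{-b}$.

For necessity, Theorem 2 with $K=2$ and $T=\lfloor cN/\ln N\rfloor$ forces $a-b\ge-1/2$. In a two-player zero-sum game, the marginals of an $\varepsilon$-CCE have duality gap at most $2\varepsilon$. So the lower bound of [10] forces $b\le3/2$. ∎

**Scope.**

- Theorem 1 uses a weighted average. Uniform averages of all rounds cannot beat $1/T$: when payoffs depend only on a player's own action, the first round can already cost constant regret.
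- The method is distributed but not strictly uncoupled. Players never exchange strategies or payoff vectors, but they do share sums of scalars (Section 2.2).
- The lower bounds settle the exponents in the sense of Corollary 4. We do not prove that $N/T^{3/2}$ is tight at every pair $(N,T)$ with $N$ large and $T\gg N\log K$.
- We have not optimized constants.

### 1.4 Ideas and credit

The method approximates the implicit exponential-weights step $x\propto\bar x\,e^{\lambda r(x)}$ with $\lambda$ of order $\sqrt T$. It does so with a linear model of $r$ that it learns during play.

Several ingredients have precedents:

- The step-size search follows Monteiro and Svaiter [13].
- Learning the Jacobian follows Broyden [2] and Jiang and Mokhtari [8].
- From [9] we take the ideas of working in local norms, regularizing toward many past points, and amortizing over dyadic time scales. Dyadic features for tracking a moving target also appear in [23].
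- The quadratic correction to the scores is from Steinhardt and Liang [19].
- Slowing down a player whose regret is negative is the principle of [5, 18].

The analysis of [9] uses monotonicity to bound the movement of the iterates and to solve the implicit step. It uses bilinearity to learn the game. General games have neither property, and we replace them by three facts.

1. A learner with a heavy-tailed memory has small movement on all time scales at once, in any game (Lemmas 8 and 9).
2. In the coordinates $\sqrt x$, payoffs are smooth with constants independent of $N$ and $K$ (Lemma 6).
3. The implicit step can be replaced by a one-parameter family of linear systems (Lemmas 5 and 7).

The lower bound hides a chain of random directions, as in Nemirovski [14]. Exact expected payoffs would leak the whole chain through exponentially small terms. We prevent this by adding Gaussian noise to the payoff table, with covariance matched to the hidden part of the chain. Gaussian noise plays a related role in lower bounds for linear measurements [16].

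## 2. The algorithm

Norms are Euclidean unless marked otherwise. Products, squares and square roots of vectors are taken coordinatewise. Let $V=\mathbb R^{K_1}\times\dots\times\mathbb R^{K_N}$, and write $h_i$ for the $i$-th block of $h\in V$.

Let $n$ be the largest power of two with $2n\le T$. Set
$$L=1+\log_2n,\qquad \kappa=\log_2K,\qquad A=L\kappa,\qquad B=256L^2\kappa,$$
$$\delta=\sqrt{\frac{4NB}{n}},\qquad \Lambda=\frac{\sqrt{\kappa/n}}{128\,\delta^2},\qquad \rho=\frac1{32},\qquad \beta_j=\frac1{j(j+1)}.$$
Direct substitution gives
$$\Lambda=\frac{\sqrt{n/\kappa}}{2^{17}NL^2},\qquad 7\Lambda\delta=\frac{7}{4096\,L\sqrt N}\le\rho. \tag{1}$$
We will often use $\sum_{j\ge k}\beta_j=1/k$ and $\sum_{k\le n}1/k\le L$.

If $\delta>1/8$, then $1<2^{16}NL^2\kappa/n$. In that case the $O(\sqrt{\kappa/n})$ guarantee of exponential weights already proves Theorem 1. **From now on assume $\delta\le1/8$.**

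The *dyadic intervals* are obtained by repeatedly halving $\{1,\dots,n\}$. Each $t$ lies in exactly $L$ of them. Let $\operatorname{shr}(s)=\operatorname{sign}(s)\max\{|s|-\rho,0\}$.

### 2.1 Description

Player $i$ keeps a rate $\eta_i$ and a start time $\tau_i$, both initially $1$. For each action $a$ and dyadic interval $I$ there is a vector $W_{ia,I}\in V$, initially zero. Iteration $t=1,\dots,n$ takes two rounds and has five steps.

**Step 1 (anchor).** Set
$$\bar y_i^t=\sum_{s=\tau_i}^{t-1}\beta_{t-s}\,y_i^s,\qquad \bar x_i^t=\operatorname{softmax}(\bar y_i^t),\qquad w^t=\sqrt{\bar x^t},$$
and play $\bar x^t$. The scores $y_i^s$ are defined in Step 4.

**Step 2 (model).** For each $(i,a)$, let $S=\sum_{I\ni t}W_{ia,I}$ and let $J_{ia}$ be the projection of $S$ onto the ball of radius $3$. Add $(J_{ia}-S)/L$ to each $W_{ia,I}$ with $I\ni t$.

**Step 3 (move).** For $\lambda\in[0,\Lambda]$ and $h\in V$, define
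$$m_{ia}=\eta_i\lambda\big(r_{ia}(\bar x^t)+\langle J_{ia},h\rangle\big),\qquad b_{ia}=\operatorname{shr}\big(\eta_i\lambda\, r_{ia}(\bar x^t)\big),$$
$$\omega_{ia}=e^{b_{ia}/2}\Big(1+\frac{m_{ia}-b_{ia}}2\Big),\qquad \Gamma_{ia}(\lambda,h)=w^t_{ia}(\omega_{ia}-1).$$
Here $\omega_{ia}$ is a tangent-line approximation of $e^{m_{ia}/2}$, and $\Gamma$ is affine in $h$. Find $(\lambda_t,h^t)$ such that, with $\Gamma^t=\Gamma(\lambda_t,h^t)$,
$$\|h^t\|\le\delta,\qquad \|\Gamma^t-h^t\|\le\delta^2,\qquad\text{and either }\lambda_t=\Lambda\text{ or }\|h^t\|=\delta. \tag{2}$$
Play the profile $x^t$ with $x_i^t\propto(w_i^t+\Gamma_i^t)^2$.

**Step 4 (update).** Compute the prediction errors and scores
$$e_{ia}^t=r_{ia}(x^t)-r_{ia}(\bar x^t)-\langle J_{ia},h^t\rangle,$$
$$y_{ia}^t=\bar y_{ia}^t+\eta_i\lambda_tr_{ia}(x^t)-8(\eta_i\lambda_te_{ia}^t)^2.$$
Add $e_{ia}^th^t/(L\delta^2)$ to each $W_{ia,I}$ with $I\ni t$.

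**Step 5 (restart).** Define the movement
$$M_i^t=\|\Gamma_i^t\|^2+\sum_{s=\tau_i}^{t-1}\beta_{t-s}\|w_i^t-w_i^s\|^2 .$$
If $\sum_{s=\tau_i}^tM_i^s\ge64A$, player $i$ halves $\eta_i$ and sets $\tau_i=t+1$.

**Output** $\mu=\sum_t\lambda_tx^t/\sum_t\lambda_t$, a mixture of product distributions.

### 2.2 Implementation

**Lemma 5.** A pair satisfying (2) exists. It can be found by solving $O(\sqrt n)$ linear systems.

*Proof.* Fix $h$ with $\|h\|\le\delta$. By (1), $|m_{ia}-b_{ia}|\le2\rho$, and clearly $|b_{ia}|\le\Lambda$. As functions of $\lambda$, $b_{ia}$ is $1$-Lipschitz and $m_{ia}$ is $(1+3\delta)$-Lipschitz. So $\omega_{ia}$ is $2e^{\Lambda/2}$-Lipschitz, and $\Gamma(\cdot,h)$ is $G$-Lipschitz with $G=2\sqrt Ne^{\Lambda/2}$.

Call $\lambda$ *good* if the linear system $h=\Gamma(\lambda,h)$ has a solution of norm at most $\delta$. This is tested by computing a least-norm solution. The value $0$ is good. If $\Lambda$ is good, we are done.

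Otherwise, bisection finds a good $\lambda'$ and a value $\lambda''$ that is not good, with $|\lambda'-\lambda''|\le\delta^2/G$. This takes $O(\sqrt n)$ steps, since $\Lambda\le\sqrt n$ and $N,\delta^{-2}\le n$. Let $h'$ be the solution for $\lambda'$. The affine map $R(h)=h-\Gamma(\lambda'',h)$ satisfies $\|R(h')\|\le\delta^2$.

- If the linear part of $R$ is singular, move from $h'$ along a kernel vector until the norm equals $\delta$.
- Otherwise $R$ has a unique zero $h''$, and $\|h''\|>\delta$. Move from $h'$ toward $h''$ until the norm equals $\delta$.

In both cases $\|R\|$ does not increase. The resulting point, together with $\lambda''$, satisfies (2). ∎

**What the players share.** Each $W_{ia,I}$ is a linear combination of $h^1,\dots,h^{t-1}$. Player $i$ can maintain its coefficients from her own errors and the Gram matrix of these vectors. Let $H$ be the matrix with columns $h^1,\dots,h^{t-1}$. Then $\Gamma(\lambda,h)=\Gamma(\lambda,0)+\Psi_\lambda H^\top h$, where player $i$ knows her own rows of $\Gamma(\lambda,0)$, $\Psi_\lambda$ and $H$.

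Lemma 5 can therefore be carried out in the $t-1$ unknowns $H^\top h$. Each trial value of $\lambda$ requires $O(t^2)$ inner products, and each is a sum of one locally computed number per player. The number of shared sums is polynomial in $T$, uniformly in $K$.

## 3. Proof of Theorem 1

### 3.1 Smoothness in square-root coordinates

**Lemma 6.** Let $U$ be a function on pure profiles with $|U|\le1$. Let $f(w)$ be its expectation under the product distribution with marginals $w_i^2/\|w_i\|^2$. At every $w\in V$ with $\|w_i\|^2\ge1/2$ for all $i$,
$$\|\nabla f(w)\|\le3,\qquad \|\nabla^2f(w)\|_{\mathrm{op}}\le20 .$$

*Proof.* Put $p_i=w_i/\|w_i\|$ and $q=p_1\otimes\dots\otimes p_N$. Then $f=\langle q,Uq\rangle$, where $U$ acts by multiplication.

We differentiate along $w+sh$ at $s=0$. Write $h_i/\|w_i\|=c_ip_i+v_i$ with $v_i\perp p_i$, and let $\sigma^2=\sum_i(c_i^2+\|v_i\|^2)\le2\|h\|^2$. Then
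$$p_i'=v_i,\qquad p_i''=-2c_iv_i-\|v_i\|^2p_i,\qquad \sum_i\|p_i''\|\le2\sigma^2 .$$
Tensors obtained from $q$ by replacing $p_i$ with $v_i$ on different sets of indices are orthogonal. Hence $\|q'\|\le\sigma$ and
$$\|q''\|\le\sum_i\|p_i''\|+2\Big(\sum_{i<j}\|v_i\|^2\|v_j\|^2\Big)^{1/2}\le4\sigma^2 .$$
Therefore $|f'|\le2\|q'\|\le3\|h\|$ and $|f''|\le2\|q''\|+2\|q'\|^2\le20\|h\|^2$. ∎

Fix $(i,a)$ and apply the lemma to $U(\alpha)=u_i(a,\alpha_{-i})-u_i(\alpha)$. Then $f(w^t)=r_{ia}(\bar x^t)$ and $f(w^t+\Gamma^t)=r_{ia}(x^t)$. Let $\vartheta_t=\nabla f(w^t)$.

The blocks of $w^s$ and $w^t$ are nonnegative unit vectors, so the lemma applies on the segment between them:
$$\|\vartheta_t\|\le3,\qquad \|\vartheta_t-\vartheta_s\|\le20\|w^t-w^s\|. \tag{3}$$
By (2), $\|\Gamma^t\|\le9\delta/8\le9/64$. So the lemma also applies on the segment from $w^t$ to $w^t+\Gamma^t$. Taylor's theorem gives
$$r_{ia}(x^t)-r_{ia}(\bar x^t)=\langle\vartheta_t,h^t\rangle+\xi_t,\qquad |\xi_t|\le3\delta^2+10\|\Gamma^t\|^2\le16\delta^2. \tag{4}$$
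Moreover $|e_{ia}^t|\le3\|\Gamma^t\|+3\delta\le7\delta$. With (1), this yields
$$|\eta_i\lambda_te_{ia}^t|\le\rho,\qquad |\eta_i\lambda_t\langle J_{ia},h^t\rangle|\le\rho. \tag{5}$$

### 3.2 A scalar inequality

The next lemma places no bound on $m_0$. This is what permits large steps.

**Lemma 7.** Let $m_0,m,z$ be real numbers with $|m-m_0|\le\rho$ and $|z|\le\rho$. Put
$$b=\operatorname{shr}(m_0),\qquad \omega=e^{b/2}\Big(1+\frac{m-b}2\Big),\qquad g=m+z,\qquad \zeta=e^{(g-8z^2)/2}.$$
Then
$$\zeta^2-1-g\omega^2\le-\tfrac14(\omega-1)^2-\tfrac14(\zeta-1)^2 .$$

*Proof.* Let $s=m-b$. Then $|s|\le2\rho$, so $\omega>0$. By the definition of $\operatorname{shr}$, we also have $bs\ge0$. Hence the two terms in
$$\omega-1=(e^{b/2}-1)+e^{b/2}s/2$$
cannot have opposite signs, and $|\omega-1|\ge e^{b/2}|s|/2$.

Let $\nu=m-2\ln\omega=s-2\ln(1+s/2)$. Then $0\le\nu\le s^2/2$, so
$$\omega\nu\le(1+\rho)e^{b/2}s^2/2\le3\rho\,|\omega-1| .$$
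Let $\chi=2\ln(\zeta/\omega)=\nu+z-8z^2$. Then $|\chi|\le1$ and $\chi^2\le2\nu^2+4z^2$. Since $g=2\ln\omega+\chi+8z^2$,
$$\zeta^2-1-g\omega^2=(\omega^2-1-2\omega^2\ln\omega)+\omega^2(e^\chi-1-\chi)-8\omega^2z^2 .$$
The first bracket is at most $-(\omega-1)^2$, because $\ln\omega\ge1-1/\omega$. Also $e^\chi-1-\chi\le\chi^2$, and $(\zeta-\omega)^2=\omega^2(e^{\chi/2}-1)^2\le\omega^2\chi^2$. Therefore
$$\begin{aligned}\zeta^2-1-g\omega^2+(\zeta-\omega)^2&\le-(\omega-1)^2+2\omega^2\chi^2-8\omega^2z^2\\&\le-(\omega-1)^2+4\omega^2\nu^2\ \le\ -\tfrac34(\omega-1)^2 .\end{aligned}$$
The claim follows from $(\zeta-1)^2\le2(\zeta-\omega)^2+2(\omega-1)^2$. ∎

### 3.3 Regret and movement

An *epoch* of player $i$ is a maximal interval of iterations that use the same $\tau_i$. Epoch number $k=0,1,\dots$ has rate $2^{-k}$.

**Lemma 8.** For every epoch $E$ of player $i$, with rate $\eta$, and every action $a$,
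$$\sum_{t\in E}\Big(\eta\lambda_tr_{ia}(x^t)-8(\eta\lambda_te_{ia}^t)^2\Big)\le A-\frac1{32}\sum_{t\in E}M_i^t . \tag{6}$$

*Proof.* Let $E=\{\tau,\dots,\tau'\}$, and drop the index $i$ from player $i$'s vectors. Put
$$\ell(y)=\ln\Big(\frac1{K_i}\sum_ae^{y_a}\Big),\qquad p^t=\sqrt{\operatorname{softmax}(y^t)}.$$

*The update.* By (5), Lemma 7 applies to each action $a$ with $m_0=\eta\lambda_tr_a(\bar x^t)$, with $m$ as in Step 3, and with $z=\eta\lambda_te_a^t$. In its notation,
$$g_a=\eta\lambda_tr_a(x^t),\qquad \zeta_a^2=e^{y_a^t-\bar y_a^t}.$$
Since $x_a^t\propto\bar x_a^t\omega_a^2$ and $\sum_ax_a^tr_a(x^t)=0$, we have $\sum_a\bar x_a^t\omega_a^2g_a=0$. Thus
$$\begin{aligned}\ell(y^t)-\ell(\bar y^t)=\ln\sum_a\bar x_a^t\zeta_a^2&\le\sum_a\bar x_a^t(\zeta_a^2-1-g_a\omega_a^2)\\&\le-\tfrac14\|\Gamma^t\|^2-\tfrac14\|w^t\zeta-w^t\|^2 .\end{aligned}$$
The vector $p^t$ is $w^t\zeta$ normalized, and $w^t$ is a unit vector. So $\|p^t-w^t\|\le2\|w^t\zeta-w^t\|$.

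*The averaging.* For any $y$, the standard bound of squared Hellinger distance by relative entropy gives
$$\ell(y)-\ell(\bar y^t)-\langle\bar x^t,y-\bar y^t\rangle=\mathrm{KL}\big(\bar x^t\,\|\operatorname{softmax}(y)\big)\ge\big\|w^t-\sqrt{\operatorname{softmax}(y)}\big\|^2 .$$
The point $\bar y^t$ is a convex combination of the $y^s$, with weights $\beta_{t-s}$, and of $0$, where $\ell(0)=0$. Averaging the last display with these weights gives
$$\sum_{s=\tau}^{t-1}\beta_{t-s}\ell(y^s)-\ell(\bar y^t)\ge\sum_{s=\tau}^{t-1}\beta_{t-s}\|w^t-p^s\|^2 .$$

*Combining the two.* Define $D_t=\sum_{s=\tau}^{t-1}\beta_{t-s}\ell(y^s)-\ell(y^t)$. We have shown
$$16D_t\ge\|\Gamma^t\|^2+\|p^t-w^t\|^2+\sum_{s=\tau}^{t-1}\beta_{t-s}\|w^t-p^s\|^2 .$$
Use $\|w^t-w^s\|^2\le2\|w^t-p^s\|^2+2\|p^s-w^s\|^2$ and $\sum_j\beta_j=1$. Summing over the epoch gives
$$\sum_{t\in E}M^t\le32\sum_{t\in E}D_t .$$

Finally, let $c_t=y_a^t-\ell(y^t)$, which is at most $\ln K$. Then
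$$\sum_{t\in E}\big(y_a^t-\bar y_a^t+D_t\big)=\sum_{t\in E}\Big(c_t-\sum_{s=\tau}^{t-1}\beta_{t-s}c_s\Big)=\sum_{s\in E}\frac{c_s}{\tau'-s+1}\le A .$$
The summand on the left of (6) is $y_a^t-\bar y_a^t$, so (6) follows. ∎

**Lemma 9.** For every player $i$ and action $a$,
$$\sum_{t=1}^n\lambda_tr_{ia}(x^t)\le A+8\Lambda^2\sum_{t=1}^n(e_{ia}^t)^2, \tag{7}$$
$$\sum_{t=1}^n\|\Gamma_i^t\|^2+\sum_{1\le s<t\le n}\beta_{t-s}\|w_i^t-w_i^s\|^2\le B. \tag{8}$$

*Proof.* Number the epochs $0,\dots,k^*$. Every epoch but the last has movement at least $64A$, so the right side of (6) is at most $-A$. For the last epoch it is at most $A$. Multiply the inequality for epoch $k$ by $2^k$ and add. The right sides total at most
$$2^{k^*}A-(2^{k^*}-1)A=A.$$
Since $\eta\le1$ and $\lambda_t\le\Lambda$, this proves (7).

Next we count epochs. By (5) and $|e^t_{ia}|\le1$, each summand on the left of (6) is at least $-2\eta\Lambda$. For $k<k^*$ this gives $A\le2n\Lambda2^{-k}$, so $2^k\le n^{3/2}$ by (1). Hence there are at most $2L$ epochs.

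Since $\|w_i^t-w_i^s\|^2\le2$, we have $M_i^t\le3$. So each epoch has movement at most $64A+3$. This accounts for all terms of (8) except the pairs $s<t$ that lie in different epochs.

For $t$ in an epoch starting at $\tau$, such pairs contribute at most $2\sum_{s<\tau}\beta_{t-s}\le2/(t-\tau+1)$. That is at most $2L$ per epoch. The left side of (8) is therefore at most $2L(64A+3+2L)\le138LA\le B$. ∎

### 3.4 Learning the Jacobian

**Lemma 10.** For every $(i,a)$, we have $\sum_{t=1}^n(e_{ia}^t)^2\le2048\,Ln\delta^4$.

*Proof.* Drop the indices $i,a$, and regard $W=(W_I)_I$ as a single Euclidean vector.

*A comparator.* Let $\vartheta_I$ be the average of $\vartheta_t$ over $t\in I$. Set $W_I^*=\vartheta_I$ for the root interval. For any other $I$, with parent $P$, set $W_I^*=\vartheta_I-\vartheta_P$. Then $\sum_{I\ni t}W_I^*=\vartheta_t$ for all $t$.

If $I,I'$ are the children of $P$, Jensen's inequality gives
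$$\|W_I^*\|^2+\|W_{I'}^*\|^2\le\frac2{|P|}\sum_{t\in P}\|\vartheta_t-\vartheta_P\|^2=\frac2{|P|^2}\sum_{\substack{s,t\in P\\ s<t}}\|\vartheta_t-\vartheta_s\|^2 .$$
The dyadic intervals containing both $s$ and $t$ have distinct lengths, each a power of two that is at least $t-s+1$. So $\sum_{P\ni s,t}|P|^{-2}\le\frac43\beta_{t-s}$. By (3), and by (8) summed over the players,
$$\|W^*\|^2\le9+\tfrac83\cdot400\,NB\le1100\,NB=275\,n\delta^2 .$$

*The updates.* Step 2 is the Euclidean projection of $W$ onto the convex set $\{W:\|\sum_{I\ni t}W_I\|\le3\}$. This set contains $W^*$ by (3), so Step 2 does not increase $\|W-W^*\|$.

Let $\Phi_t$ have component $h^t$ at each $I\ni t$ and zero elsewhere. Then $\|\Phi_t\|^2\le L\delta^2$. After Step 2, (4) gives
$$\langle W-W^*,\Phi_t\rangle=\langle J-\vartheta_t,h^t\rangle=\xi_t-e^t .$$
Step 4 adds $e^t\Phi_t/(L\delta^2)$ to $W$. It therefore changes $\|W-W^*\|^2$ by at most
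$$\frac{2e^t(\xi_t-e^t)+(e^t)^2}{L\delta^2}\le\frac{2\xi_t^2-(e^t)^2/2}{L\delta^2}.$$
Summing over $t$, starting from $W=0$, we get
$$\sum_t(e^t)^2\le2L\delta^2\|W^*\|^2+4\sum_t\xi_t^2\le(550L+1024)\,n\delta^4.\qquad∎$$

### 3.5 Conclusion

By Lemma 10 and the definition of $\Lambda$,
$$8\Lambda^2\sum_t(e_{ia}^t)^2\le L\kappa=A.$$
So (7) gives $\sum_t\lambda_tr_{ia}(x^t)\le2A$ for every $(i,a)$.

If $\lambda_t<\Lambda$, then (2) gives $\|\Gamma^t\|^2\ge(7\delta/8)^2\ge\delta^2/2$. By (8), $\sum_t\|\Gamma^t\|^2\le NB=n\delta^2/4$. Hence at most $n/2$ iterations have $\lambda_t<\Lambda$, and $\sum_t\lambda_t\ge n\Lambda/2$. Therefore
$$\operatorname{gap}(\mu)=\max_{i,a}\frac{\sum_t\lambda_tr_{ia}(x^t)}{\sum_t\lambda_t}\le\frac{4A}{n\Lambda}=2^{19}NL^3\Big(\frac\kappa n\Big)^{3/2}.$$
Since $n>T/4$ and $L\le\log_2T$, this is the bound of Theorem 1. The operation count follows from Lemma 5. ∎

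## 4. Proof of Theorem 2

Notation in this section is independent of Sections 2 and 3.

Let $D=Nd$, so $\theta=\ln D$. The hypothesis $\theta\le cN$ implies $D\ge N\ge10^5$. Let $n$ be the smallest odd integer with $nd\ge T+1$, and let $M=nd$. Then
$$n\le3\max\{1,T/d\}\le3cN/\theta,\qquad T<M\le D. \tag{9}$$

We build a random game from $M$ hidden linear constraints. At each profile, the payoffs point toward the first constraint that the profile violates. Each round reveals essentially one constraint, so the output violates the last one.

### 4.1 The random game

Each player has action set $\{\pm1\}^d$. We write $a=(a_{ij})$ for a pure profile. Let $g_1,\dots,g_M$ be independent and uniform in $\{\pm1\}^N$. With $j(k)=\lceil k/n\rceil$, define
$$s_k(a)=\sum_{i=1}^Ng_{ki}\,a_{i,j(k)},$$
and let $s_k^{-i}(a)$ be the same sum without its $i$-th term. Put
$$\tau=20\sqrt{N\theta},\qquad \gamma=\frac\tau{4N},\qquad \phi(s)=\frac1{1+e^{-\gamma(s-\tau)}} .$$
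Then $\gamma\tau=100\theta$. If $X$ is a sum of at most $N$ independent uniform signs, Hoeffding's inequality gives
$$\mathbb E\phi(X)\le\mathbb P(X\ge\tau/2)+\phi(\tau/2)\le2D^{-50}. \tag{10}$$

A *table* is a real array indexed by triples $(i,j,a_{-i})$. It has at most $D2^D$ entries. Tables are multiplied entrywise. A table $F$ defines the game
$$u_i(a)=\frac12+\frac14\sum_{j=1}^da_{ij}F(i,j,a_{-i}).$$
The feedback at a profile $x$ is equivalent to the $D$ numbers $\mathbb E_{a_{-i}\sim x_{-i}}F(i,j,a_{-i})$. We call these the *answer*. Each is a linear functional of $F$.

Define tables
$$Y_k(i,j,a_{-i})=g_{ki}\mathbf 1\{j=j(k)\},\qquad \Phi_k(i,j,a_{-i})=\phi(s_k^{-i}(a)).$$
Let $\xi_1,\dots,\xi_M$ be independent standard Gaussian tables, independent of the $g_k$. Set $F_{M+1}=0$, and for $k=M,\dots,1$ define
$$S_k=\Phi_k\,(F_{k+1}-Y_k),\qquad C_k=\mathbb E[S_kS_k^\top],$$
$$Z_k=D^4C_k^{1/2}\xi_k,\qquad F_k=Y_k+S_k+Z_k .$$
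Here $C_k$ is a deterministic matrix acting on tables viewed as vectors. The table $S_k$ depends only on $g_k,\dots,g_M$ and $\xi_{k+1},\dots,\xi_M$.

The game is given by $F=F_1$. With $P_k=\Phi_1\cdots\Phi_{k-1}$, unrolling the recursion gives
$$F=F^\circ+\sum_{k=1}^MP_kZ_k,\qquad F^\circ=\sum_{k=1}^MP_k(1-\Phi_k)Y_k. \tag{11}$$

**Lemma 11.** With probability at least $0.99$, we have $\|F-F^\circ\|_\infty\le1/D$. In that case all payoffs lie in $[0,1]$.

*Proof.* We show by downward induction that every entry of $F_k$ has $L^2$ norm at most $2$.

An entry of $\Phi_k$ with first index $i$ involves only the signs $g_{kl}$ with $l\ne i$. It is therefore independent of the same entry of $F_{k+1}-Y_k$. By (10), the entries of $S_k$ have $L^2$ norm at most $3\sqrt2D^{-25}\le D^{-24}$. So the entries of $Z_k$ are centered Gaussians with standard deviation at most $D^{-20}$, and the induction closes.

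The probability that some entry of some $Z_k$ exceeds $D^{-2}$ in absolute value is at most $2D^22^De^{-D^{36}/2}<0.01$. Otherwise (11) gives $\|F-F^\circ\|_\infty\le1/D$. Since $\sum_j|F^\circ(i,j,a_{-i})|\le1$, we then have $\sum_j|F(i,j,a_{-i})|\le2$. ∎

### 4.2 A profitable deviation

**Lemma 12.** With probability at least $0.98$, all payoffs lie in $[0,1]$ and every distribution $\mu$ with $\mathbb E_{a\sim\mu}\phi(s_M(a))\le1/2$ satisfies
$$\operatorname{gap}(\mu)\ge\frac1{32\sqrt n}.$$

*Proof.* Let $a^*_{ij}=\operatorname{sign}\sum_{k:\,j(k)=j}g_{ki}$. Fix $k$, and let $X$ be a sum of $n$ independent uniform signs. The $N$ signs $g_{ki}a^*_{i,j(k)}$ are independent. By symmetry and Hölder's inequality, each has mean
$$\frac{\mathbb E|X|}n\ge\frac{(\mathbb EX^2)^{3/2}}{n(\mathbb EX^4)^{1/2}}\ge\frac1{\sqrt{3n}} .$$
By Hoeffding's inequality and (9), except with probability $Me^{-N/(400n)}<0.01$,
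$$s_k(a^*)\ge\frac N{2\sqrt n}\quad\text{for all }k. \tag{12}$$
Assume (12) and the event of Lemma 11.

For $s\in\mathbb R^M$, let $\pi_k(s)=(1-\phi(s_k))\prod_{l<k}\phi(s_l)$. These weights are nonnegative, and
$$1-\phi(s_M)\le\sum_k\pi_k(s)\le1 .$$
Their nonzero partial derivatives are $\partial_l\pi_l=-\gamma\phi(s_l)\pi_l$ and $\partial_l\pi_k=\gamma(1-\phi(s_l))\pi_k$ for $k>l$. Since $\sum_{k>l}\pi_k\le\prod_{k\le l}\phi(s_k)$, we get $\|\partial_l\pi\|_1\le2\gamma\pi_l$. Hence
$$\|\pi(s)-\pi(s')\|_1\le2\gamma\|s-s'\|_\infty. \tag{13}$$

Let $G(a)=\sum_i[u_i(a_i^*,a_{-i})-u_i(a)]$. Replacing $F$ by $F^\circ$ changes $4G(a)$ by at most $2$. Then use (13), with $\|s^{-i}(a)-s(a)\|_\infty=1$ and $4\gamma N=\tau$:
$$\begin{aligned}4G(a)&\ge\sum_{i,k}\pi_k(s^{-i}(a))\,g_{ki}\big(a^*_{i,j(k)}-a_{i,j(k)}\big)-2\\&\ge\sum_k\pi_k(s(a))\big(s_k(a^*)-s_k(a)\big)-\tau-2 .\end{aligned}$$
If $s_k(a)>2\tau$, then $\pi_k(s(a))\le e^{-\gamma\tau}=D^{-100}$. Therefore $\sum_k\pi_k(s(a))s_k(a)\le2\tau+1$. With (12), every pure profile $a$ satisfies
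$$4G(a)\ge\big(1-\phi(s_M(a))\big)\frac N{2\sqrt n}-3\tau-3 .$$
By (9), $N/\sqrt n\ge577\sqrt{N\theta}\ge8(3\tau+3)$. Taking expectations under $\mu$ gives $4\,\mathbb E_\mu G\ge N/(8\sqrt n)$. Finally, $\operatorname{gap}(\mu)\ge\mathbb E_\mu G/N$. ∎

### 4.3 One round reveals one constraint

Extend the method arbitrarily to feedback from games whose payoffs leave $[0,1]$. Add dummy rounds so that it uses exactly $M-1$.

**Lemma 13.** With probability at least $0.99$, the output satisfies $\mathbb E_{a\sim\mu}\phi(s_M(a))\le1/2$.

*Proof.* Fix the method's random seed, so that it is deterministic. Define truncated tables $F^{(0)}=0$ and
$$F^{(k)}=F-P_kS_k=\sum_{l<k}P_l\big((1-\Phi_l)Y_l+Z_l\big)+P_k(Y_k+Z_k).$$
The table $F^{(k)}$ depends only on $g_1,\dots,g_k$ and $\xi_1,\dots,\xi_k$.

Let $R_k=(g_1,\dots,g_M,\xi_{k+1},\dots,\xi_M)$. Consider the joint law of $R_k$ and the first $k$ answers. Let $\Delta_k$ be the total variation distance between this law when the answers come from $F$ and when they come from $F^{(k)}$. Then $\Delta_0=0$. We claim that
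$$\Delta_k\le\Delta_{k-1}+2D^{-2}. \tag{14}$$

*Reduction to a Gaussian shift.* Almost surely $S_k$ lies in the range of $C_k$. Let $\zeta=D^{-4}(C_k^{1/2})^+S_k$, where $+$ denotes the pseudoinverse. Then
$$Z_k+S_k=D^4C_k^{1/2}(\xi_k+\zeta),\qquad \mathbb E[\zeta\zeta^\top]\preceq D^{-8}I .$$
Thus we can write
$$F^{(k)}=X+Q\xi_k,\qquad F=X+Q(\xi_k+\zeta),$$
where the table $X$ does not involve $\xi_k$, and the linear map $Q$ depends only on $g_1,\dots,g_{k-1}$.

After subtracting the contribution of $X$, each number in an answer has the form $\langle\psi,\xi_k\rangle$ under $F^{(k)}$ and $\langle\psi,\xi_k+\zeta\rangle$ under $F$. The measurement vector $\psi$ is determined by $Q$ and the profile played.

Let $\Pi$ be the orthogonal projection onto the span of the measurement vectors of the first $k$ rounds. It has rank at most $D^2$. It is determined by $g_1,\dots,g_{k-1}$ and the first $k-1$ answers.

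*The measured part of the shift is small.* Let $\mathcal B$ be the event $\|\Pi\zeta\|>D^{-2}$. It is determined by $R_{k-1}$ and the first $k-1$ answers.

When the answers come from $F^{(k-1)}$, the projection $\Pi$ is independent of $\zeta$. Then $\mathbb E\|\Pi\zeta\|^2\le D^{-6}$, and Markov's inequality bounds the probability of $\mathcal B$ by $D^{-2}$. So when the answers come from $F$,
$$\mathbb P_F(\mathcal B)\le\Delta_{k-1}+D^{-2}. \tag{15}$$

*A small shift cannot be detected.* Condition on all of the $g_l$ and on all $\xi_l$ with $l\neq k$. This fixes $X$, $Q$, $\zeta$ and $R_k$. Run the first $k$ rounds, but stop before any round that would make the projection of $\zeta$ onto the span of the measurement vectors longer than $D^{-2}$. Stopping occurs exactly on $\mathcal B$.

Apply Gram–Schmidt to the measurement vectors, discarding dependent ones. The stopped run then amounts to a sequence of measurements along adaptively chosen orthonormal vectors $e_1,e_2,\dots$. Given the past, measurement $l$ has law $\mathcal N(0,1)$ under $F^{(k)}$ and $\mathcal N(\langle e_l,\zeta\rangle,1)$ under $F$.

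The stopping rule ensures $\sum_l\langle e_l,\zeta\rangle^2\le D^{-4}$. By the chain rule, the relative entropy between the two stopped runs is at most $D^{-4}/2$. By Pinsker's inequality, their total variation distance is at most $D^{-2}/2$.

Now remove the conditioning. For any event $\mathcal E$ determined by $R_k$ and the first $k$ answers,
$$\mathbb P_F(\mathcal E)\le\mathbb P_F(\mathcal E\setminus\mathcal B)+\mathbb P_F(\mathcal B)\le\mathbb P_{F^{(k)}}(\mathcal E)+\tfrac12D^{-2}+\mathbb P_F(\mathcal B).$$
Together with (15), this proves (14). In particular, $\Delta_{M-1}\le2/D$.

*The last constraint.* When the answers come from $F^{(M-1)}$, the output $\mu$ is independent of $g_M$. By (10) and Markov's inequality, the event $\mathbb E_\mu\phi(s_M)>1/2$ then has probability at most $4D^{-50}$. Under $F$ its probability is at most $4D^{-50}+2/D<0.01$. ∎

### 4.4 Conclusion

By Lemmas 12 and 13 and by (9), with probability at least $0.97$ over the game and the seed, all payoffs lie in $[0,1]$ and
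$$\operatorname{gap}(\mu)\ge\frac1{32\sqrt n}\ge\frac1{60}\min\big\{1,\sqrt{d/T}\big\}.$$
By averaging, there is a fixed game with payoffs in $[0,1]$ for which this holds with probability at least $9/10$ over the seed. This proves Theorem 2. ∎
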